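\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ec}{\epsilon_{\mathrm c}}
\newcommand{\eloc}{\epsilon_{\mathrm{loc}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\againname}{}
\newtheorem*{againinner}{\againname}
\newenvironment{again}[1]
  {\renewcommand{\againname}{Theorem~\ref{#1}}\begin{againinner}[restated]}
  {\end{againinner}}
\newenvironment{claimproof}{\par\noindent\textit{Proof of Claim:}\ }{\hfill$\blacksquare$\par}

\title{\textbf{Correspondence coloring of degenerate graphs with requests}}
\author{Claude}
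\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove three results on the fraction of color requests that can be satisfied in a $d$-degenerate graph. For lists of size $d+2$, Adak et al.\ recently improved this fraction from $2^{-(d+1)}$ to $\Omega(d^{-3})$. The older bound also holds for correspondence coloring, and we show that there the exponential loss is unavoidable. More generally, for correspondence coloring with $d+s$ colors, the optimal fraction is $\exp(-\Theta(d/s))$ whenever $2\le s\le d^{1/3}/512$.

Next, we show that in correspondence coloring, $d+\Omega(\sqrt d)$ colors are necessary for satisfying a $\frac1{d+1}$-fraction of the requests. We also obtain $d$-degenerate graphs with fractional correspondence packing number $d+\Omega(\sqrt d)$. The best previous lower bound was $d+2$, and Cambie and Cames van Batenburg had raised the possibility that it is optimal. Finally, for ordinary lists whose sizes exceed the number of earlier neighbors by two, we show that the order $d^{-3}$ is best possible.
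\end{abstract}

\textbf{Declaration of AI Assistance:}
The new results below were obtained, and this manuscript was written, by an AI system.

\section{Introduction}\label{sec:intro}

In \emph{list coloring}, which goes back to Vizing~\cite{Vizing} and to Erd\H{o}s, Rubin and Taylor~\cite{ERT}, each vertex of a graph chooses a color from its own list, and adjacent vertices must choose differently. Dvo\v{r}\'ak and Postle~\cite{DP} generalized this to \emph{correspondence coloring}, or \emph{DP-coloring}, where each edge has its own rule for which colors at its ends are in conflict. In either model, some vertices may request a particular color. Dvo\v{r}\'ak, Norin and Postle~\cite{DNP} started the study of how many such requests a coloring can satisfy.

We study this problem for degenerate graphs, and we begin with the definitions. Graphs are finite and simple. A graph is \emph{$d$-degenerate} if it has a \emph{$d$-degeneracy ordering}, that is, an ordering of its vertices in which every vertex has at most $d$ earlier neighbors.

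Fix a set $\cP$ of $k$ colors. A \emph{$k$-fold cover} of a graph $G$ specifies a permutation $\pi_{uv}$ of $\cP$ for every ordered pair of adjacent vertices, with $\pi_{vu}=\pi_{uv}^{-1}$. A \emph{coloring} of the cover is a map $f\colon V(G)\to\cP$ such that $f(v)\ne\pi_{uv}(f(u))$ for every edge $uv$. We say that $u$ \emph{blocks} the color $\pi_{uv}(f(u))$ at $v$. The usual definition allows partial matchings in place of permutations, and thus includes list coloring. This makes no difference here, because completing a matching only adds constraints.

A \emph{request function} is a map $r\colon\widehat V\to\cP$, where $\emptyset\ne\widehat V\subseteq V(G)$. A coloring $f$ \emph{satisfies} the request of $v\in\widehat V$ if $f(v)=r(v)$. For $k\ge d+1$, let $\ec(d,k)$ be the largest $\epsilon$ such that, for every $k$-fold cover of a $d$-degenerate graph and every request function, some coloring satisfies at least $\epsilon|\widehat V|$ requests. We call $k$ the \emph{list size} and $\epsilon$ the \emph{satisfaction ratio}. A copy of $K_{d+1}$ with identity permutations and equal requests shows that $\ec(d,k)\le\frac1{d+1}$.

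For ordinary lists of size $d+2$, Dvo\v{r}\'ak, Norin and Postle~\cite{DNP} obtained a positive satisfaction ratio depending only on $d$. Kaul, Mathew, Mudrock and Pelsmajer~\cite{KMMP} raised it to $2^{-(d+1)}$. Cambie and Cames van Batenburg~\cite{CC} extended this bound to weighted requests and to correspondence coloring, so that
\[
  2^{-(d+1)}\le\ec(d,d+2)\le\frac1{d+1}.
\]
Recently, Adak et al.~\cite{Adak} proved that ordinary lists of size $d+2$ allow the ratio $\frac1{(d+1)(d^2+d+1)}$.

Our first result shows that $\ec(d,d+2)=2^{-\Theta(d)}$, so the two models are exponentially far apart. It also gives the order of the exponent for polynomially many spare colors.

\begin{theorem}\label{thm:sharp}
For all integers $d$ and $s$ with $2\le s\le d^{1/3}/512$,
\[
  \exp\left(-\frac{3d}{s}\right)\le\ec(d,d+s)\le\exp\left(-\frac{d}{2^{35}s}\right).
\]
\end{theorem}

The new part is the upper bound. The lower bound comes from random greedy coloring, and for $s=2$ it follows from~\cite{CC}. We make no attempt to optimize constants.

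At the other extreme, one asks for the list size that gives the best possible ratio. Adak et al.~\cite{Adak} showed that lists of size $\lfloor(d+2)(2-\frac1e)\rfloor$ give the ratio $\frac1{d+1}$. A closely related parameter is the \emph{fractional correspondence packing number} $\chi_c^\bullet(G)$. It is the least $k$ such that every $k$-fold cover of $G$ has a random coloring in which each vertex takes each color with probability $1/k$. Such a random coloring satisfies a $\frac1k$-fraction of any requests in expectation. By results of Cambie, Cames van Batenburg, Davies and Kang~\cite{CCDK1,CCDK2}, the maximum of $\chi_c^\bullet$ over $d$-degenerate graphs lies between $d+2$ and $2d$ for $d\ge2$. Cambie and Cames van Batenburg~\cite{CC} describe finding this maximum as a major challenge, and raise the possibility that it equals $d+2$. We show that it exceeds $d$ by at least a constant multiple of $\sqrt d$.

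\begin{theorem}\label{thm:root}
For all integers $d,s\ge1$,
\[
  \ec(d,d+s)\le\frac2{d+1}\exp\left(-\frac{d}{10^8s^2}\right).
\]
Moreover, for every $d\ge1$, some $d$-degenerate graph $G$ has $\chi_c^\bullet(G)>d+\sqrt d/20000$.
\end{theorem}

Our last result concerns ordinary lists. Let $\eloc(d)$ be the best satisfaction ratio that can be guaranteed for a graph with a $d$-degeneracy ordering, when every vertex with $j$ earlier neighbors has a list of size at least $j+2$. Instances of this kind arise from lists of size $d+2$ after an initial segment of the ordering has been colored. The argument of Adak et al.\ applies to them, and we show that it is optimal up to a constant factor.

\begin{theorem}\label{thm:local}
For every integer $d\ge0$,
\[
  \frac1{(d+1)(d^2+d+1)}\le\eloc(d)\le\frac{27}{(d+1)^3}.
\]
\end{theorem}

Adak et al.\ asked whether their ratio for lists of size $d+2$ can be raised to $\Omega(d^{-2})$, and whether their list size for the ratio $\frac1{d+1}$ can be lowered. We do not settle these questions for ordinary lists of equal size, but our results restrict the possible proofs. By Theorems~\ref{thm:sharp} and~\ref{thm:local}, any improvement of the order $d^{-3}$ must use both that conflicts are between equal colors and that vertices with few earlier neighbors still have long lists. By Theorem~\ref{thm:root}, no argument that remains valid for covers can reach the ratio $\frac1{d+1}$ with $d+o(\sqrt d)$ colors.

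Two questions about covers remain:
\begin{itemize}
\item Is $\chi_c^\bullet(G)\le d+d^{1/2+o(1)}$ for every $d$-degenerate graph $G$?
\item What is the order of $\log\ec(d,d+s)$ when $s$ lies between $d^{1/3}$ and $d^{1/2}$?
\end{itemize}

For positive results on correspondence coloring with requests in planar graphs and other sparse graphs, see~\cite{BCK,CCZ,FLY}.

\section{A game and two gadgets}\label{sec:game}

In Sections~\ref{sec:game}--\ref{sec:root}, $d$ and $s$ are positive integers and $|\cP|=k=d+s$.

We describe our constructions as strategies in a game between \emph{Builder} and \emph{Painter}. In one move, Builder either makes a uniformly random choice from a finite set, or adds a new vertex, joins it to at most $d$ existing vertices and specifies the permutations on the new edges. Painter colors each new vertex immediately with a color that is not blocked. Painter sees all past moves. Builder's moves may depend on his earlier random choices, but \emph{not on the colors}, and the number of his moves is bounded. We write $f$ for the resulting coloring.

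A \emph{$(t,p)$-trap} is a strategy for Builder that ends by naming a vertex $z$ and a set $T$ of $t$ colors, again without looking at the coloring, such that
\[
  \Pr[f(z)\in T]\ge p
\]
against every strategy of Painter.

All cliques that Builder creates will have the identity permutation on their internal edges, so their vertices receive distinct colors. Suppose that $W$ is a set of at most $d$ vertices and that each $w\in W$ carries a permutation $\pi_w$. To \emph{attach a clique} to $W$ means to add a clique on $d+1-|W|$ new vertices and to join each new vertex $v$ to each $w\in W$ with $\pi_{wv}=\pi_w$. Every new vertex has at most $d$ earlier neighbors.

A trap is converted into a single graph by including all of Builder's possible choices. This is a standard device; for covers it is used, for example, in~\cite{CCDK1}.

\begin{lemma}\label{lem:unfold}
If there is a $(t,p)$-trap, then $\ec(d,k)\le\frac2{d+1}\exp\left(-\frac{pd}{2t}\right)$.
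\end{lemma}

\begin{proof}
Builder plays the trap $\ell=\lceil d/2\rceil$ times on new vertices. When the $i$th run ends with $(z_i,T_i)$, he chooses $c_i\in T_i$ uniformly. Conditioned on any outcome of the earlier runs, $f(z_i)=c_i$ with probability at least $p/t$. Hence
\begin{equation}\label{eq:escape}
  \Pr[f(z_i)\ne c_i\text{ for all }i]\le(1-p/t)^\ell\le\exp\left(-\frac{pd}{2t}\right).
\end{equation}
There are finitely many possible sequences of Builder's moves so far, and their probabilities are rational. Let $D$ be a common denominator. After a sequence of probability $\rho$, Builder makes a dummy choice among $D\rho$ options, so that all sequences become equally likely. Finally, he fixes a color $c^*$ and attaches a clique to $\{z_1,\dots,z_\ell\}$, using for $z_i$ a permutation that maps $c_i$ to $c^*$. All vertices of this clique request $c^*$. There are $d+1-\ell\ge(d+1)/2$ of them. At most one is satisfied, and none is satisfied unless the event in~\eqref{eq:escape} occurs.

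Consider the finite rooted tree of Builder's possible moves. Let $G$ have one vertex for each move in this tree that adds a vertex. Join it to the vertices created at its ancestors, with the edges and permutations prescribed by that move. Ordering by depth shows that $G$ is $d$-degenerate. Place the requests on the final cliques of all branches.

A coloring of this cover of $G$ defines a strategy for Painter. The fraction of the requests that it satisfies equals the expected fraction satisfied in the game, and the lemma follows from~\eqref{eq:escape}.
\end{proof}

The first gadget transfers almost disjoint sets of blocked colors to prescribed parts of one large clique. It is important that the error does not grow with the number of parts.

\begin{lemma}\label{lem:sort}
Let $W_1,\dots,W_q$ be disjoint sets of $y$ vertices each, where $qy\le d$, and let each of their vertices $w$ carry a permutation $\pi_w$. Builder can add a clique $Q$ on $d+1$ vertices, with disjoint subsets $Q_1,\dots,Q_q$ of size $y$, such that the following holds in every coloring $f$. If the sets $F_i\subseteq\{\pi_w(f(w)):w\in W_i\}$ are pairwise disjoint and $\sum_i|F_i|\ge qy-\delta$, then
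\[
  |f(Q_i)\cap F_i|\ge y-\delta-s\qquad\text{for every }i.
\]
\end{lemma}

\begin{proof}
Create the clique $Q$ in the order $Q_*,Q_1,\dots,Q_q$, where $|Q_*|=d+1-qy$. Using the permutations $\pi_w$, join $Q_*$ completely to all the sets $W_j$, and join $Q_i$ completely to the sets $W_j$ with $j>i$. A vertex of $Q_*$ has at most $(d-qy)+qy=d$ earlier neighbors. A vertex of $Q_i$ has at most $(d-qy+iy)+(q-i)y=d$.

For $0\le i\le q$, let $U_i=\cP\setminus f(Q_*\cup Q_1\cup\dots\cup Q_i)$. Then $|U_i|=(q-i)y+s-1$, and $U_i$ contains $F_j$ for every $j>i$. For $i\ge1$, disjointness therefore gives
\[
  |F_i\cap U_i|\le s-1+\sum_{j>i}(y-|F_j|).
\]
Since $F_i\subseteq U_{i-1}=f(Q_i)\cup U_i$, we obtain
\[
  |f(Q_i)\cap F_i|\ge y-(s-1)-\sum_{j\ge i}(y-|F_j|)\ge y-\delta-s.\qedhere
\]
\end{proof}

The second gadget replaces a part of a large clique by new vertices, which see the rest of the clique through permutations.

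\begin{lemma}\label{lem:redirect}
Let $Q$ be a clique on $d+1$ vertices and let $\emptyset\ne Q_0\subseteq Q$. Give each $v\in Q\setminus Q_0$ a permutation $\sigma_v$, and attach a clique $Z$ to $Q\setminus Q_0$. For a coloring $f$ and a set $T\subseteq\cP$, let
\begin{itemize}
\item $M$ be the number of colors in $f(Q_0)$ that belong to $T$ or equal $\sigma_v(f(v))$ for some $v\in Q\setminus Q_0$, and
\item $\Lambda$ be the number of vertices $v\in Q\setminus Q_0$ with $f(v)\notin T$ and $\sigma_v(f(v))\ne f(v)$.
\end{itemize}
Then $|f(Z)\cap T|\ge M-\Lambda-s$.
\end{lemma}

\begin{proof}
Put $y=|Q_0|=|Z|$. We count the colors outside $T$ that are not blocked at $Z$ by $Q\setminus Q_0$. Exactly $y+s-1$ colors do not appear on $Q\setminus Q_0$, and at least $M$ of these are in $T$ or are blocked. A color $f(v)$ with $v\in Q\setminus Q_0$ is blocked unless $\sigma_v$ moves it, so at most $\Lambda$ such colors are counted. Hence $|f(Z)\setminus T|\le y+s-1-M+\Lambda$. The lemma follows because $|f(Z)|=y$.
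\end{proof}

\section{The satisfaction ratio for list size $d+s$}\label{sec:sharp}

We prove Theorem~\ref{thm:sharp} in two steps. We first construct a trap that does much better than guessing, and then shrink its set of colors.

Here is the idea of the first step. Builder creates many small cliques whose colors all lie in one small set $A$, which he does not know. Suppose that the palette is divided into copies of the group $\Gamma=\Z_2^j$, and consider a copy containing exactly one element $a$ of $A$. By Lemma~\ref{lem:sort}, Builder can create a large clique in which the color $a+g$ usually appears on a part $Q_g$, for each $g\in\Gamma$.

He then chooses $b\in\Gamma$ at random and replaces $Q_0$ by new vertices, exchanging $b$ and $b+g$ on the edges from $Q_g$. If $b\ne a$, the vertex colored $b$ lies in $Q_{a+b}$, so it now blocks $a$ instead of $b$, and nothing else changes. Thus the unknown free color $a$ has been traded for the known free color $b$. Painter can spoil some colors in each part, but she must do so before $b$ is chosen. For large $s$, we work with blocks of $B$ colors in place of single colors.

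\begin{lemma}\label{lem:trap}
Let $q\ge2$ be a power of two with $d\ge10^5s^2q$, and let $B=\lceil64s/q\rceil$. Then there is a $\left(t,\frac1{30B}\right)$-trap for some $t\le\frac{k}{qB}$.
\end{lemma}

\begin{proof}
Let $\Gamma=\Z_2^{\log_2q}$, and set
\[
  n=qB,\qquad x=15s,\qquad y=Bx,\qquad t=B\left\lfloor\frac{k}{Bn}\right\rfloor.
\]
We have $B\le32s$ and $n\ge64s$. It follows that $qy\le480s^2q\le d$ and $Bn\le1024s^2q\le k$. In particular, $t$ is a positive multiple of $B$, and $t\le k/(qB)$.

Identify $tn$ of the colors with the triples $(o,a,u)\in[t]\times\Gamma\times\Z_B$, where $[t]=\{1,\dots,t\}$. Fewer than $Bn$ colors are left over. The $n$ triples with first coordinate $o$ form the \emph{orbit} $o$. For $g\in\Gamma$ and $h\in\Z_B$, let $\tau_{g,h}$ be the permutation of $\cP$ that fixes the leftover colors and satisfies
\[
  \tau_{g,h}(o,a,u)=(o,a+g,u+h).
\]

Builder starts with a clique $R$ on $d+1-x$ vertices. For each $(g,h)\in\Gamma\times\Z_B$, he attaches a clique $X_{g,h}$ to $R$, using identity permutations. Then he chooses a uniformly random permutation $\pi$ of $\cP$. Put
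\[
  A=\pi(\cP\setminus f(R)).
\]
Since $R$ was colored before $\pi$ was chosen, $A$ is a uniformly random set of $16s-1$ colors. Each $\pi(f(X_{g,h}))$ is an $x$-element subset of $A$.

Call an element of $A$ \emph{isolated} if it lies in an orbit that contains no other element of $A$. Let $\nu$ be the number of elements of $A$ that are not isolated.

\begin{claim}\label{clm:isolated}
With probability at least $1/2$, we have $\nu\le s/q$.
\end{claim}

\begin{claimproof}
The image under $\pi$ of a given color is a leftover color with probability at most $Bn/k$. The images of two given colors share an orbit with probability at most $(n-1)/(k-1)\le n/k$. Therefore
\[
  \E[\nu]\le16s\cdot\frac{(B+16s)n}{k}\le\frac{768s^2qB}{k}.
\]
Let $\mu=\max(1,s/q)$, so that $B\le65\mu$. As $\nu$ is an integer, $\nu>s/q$ implies $\nu\ge\mu$. By Markov's inequality, this has probability at most $768\cdot65\,s^2q/k<1/2$.
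\end{claimproof}

For $g\in\Gamma$, let $W_g=\bigcup_hX_{g,h}$, and give the vertices of $X_{g,h}$ the permutation $\tau_{g,h}\circ\pi$. Builder applies Lemma~\ref{lem:sort} to these $q$ sets of size $y$, in any order. He obtains a clique $Q$ with parts $Q_g$, $g\in\Gamma$. The colors intended for $Q_g$ are
\[
  I_g=\{\tau_{g,h}(c): c\in A\text{ is isolated},\ h\in\Z_B\}.
\]

\begin{claim}\label{clm:parts}
If $\nu\le s/q$, then for every $g\in\Gamma$,
\[
  |I_g|\ge14Bs,\qquad|f(Q_g)\setminus I_g|\le2Bs,\qquad|I_g\setminus f(Q_g)|\le3Bs.
\]
\end{claim}

\begin{claimproof}
For isolated $c$, the colors $\tau_{g,h}(c)$ are distinct for distinct triples $(g,h,c)$. Thus $|I_g|=B(16s-1-\nu)$, which lies between $14Bs$ and $16Bs$. Let
\[
  F_g=\{\tau_{g,h}(c):h\in\Z_B,\ c\in\pi(f(X_{g,h}))\text{ is isolated}\}\subseteq I_g.
\]
These sets are pairwise disjoint, and $\sum_g|F_g|\ge n(x-\nu)\ge qy-Bs$. Lemma~\ref{lem:sort} gives
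\[
  |f(Q_g)\cap I_g|\ge y-Bs-s\ge13Bs.
\]
The remaining two bounds follow from $|f(Q_g)|=15Bs$ and $|I_g|\le16Bs$.
\end{claimproof}

After $Q$ has been colored, Builder chooses a uniformly random set $O\subseteq[t]$ of size $t/B$. Independently, he chooses a uniformly random $b_o\in\Gamma$ for each $o\in[t]$. Define
\[
  T=\{(o,b_o,u):o\in O,\ u\in\Z_B\},\qquad P_g=\tau_{g,0}(T)\quad(g\ne0).
\]
Then $|T|=t$. For $g\ne0$, let $\sigma_g$ exchange $(o,b_o,u)$ and $(o,b_o+g,u)$ for all $o\in O$ and $u\in\Z_B$, and fix all other colors. Builder attaches a clique $Z$ to $Q\setminus Q_0$. He uses $\sigma_g$ for the vertices of $Q_g$, and the identity for the vertices that lie in no part.

\begin{claim}\label{clm:gain}
Condition on any $\pi$ for which $\nu\le s/q$, and on the coloring of all vertices preceding $Z$. Then $\E[|f(Z)\cap T|]\ge s$.
\end{claim}

\begin{claimproof}
For $o\in[t]$ and $a\in\Gamma$, let $\mathcal A(o,a)$ be the event that $o\in O$ and $b_o=a$. It has probability $1/n$. For $o'\ne o$, we also have $\Pr[\mathcal A(o',a')\mid\mathcal A(o,a)]\le1/n$.

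Let $\mathcal S$ be the event that $\mathcal A(o,a)$ fails for every isolated element $(o,a,u)$ of $A$. If $(o,a,u)\in I_0$ and $g\ne0$, then a union bound over the isolated elements in the other orbits gives
\begin{equation}\label{eq:safe}
  \Pr[\mathcal A(o,a+g)\cap\mathcal S]\ge\frac1n\left(1-\frac{16s}{n}\right)\ge\frac3{4n}.
\end{equation}

Let $M$ and $\Lambda$ be as in Lemma~\ref{lem:redirect}. We have $\Lambda=\sum_{g\ne0}|f(Q_g)\cap P_g|$. If $\mathcal S$ holds, then $I_0\cap T=\emptyset$, and hence $I_g\cap P_g=\emptyset$ for all $g\ne0$. In that case $\Lambda$ equals
\[
  \Lambda'=\sum_{g\ne0}|(f(Q_g)\setminus I_g)\cap P_g|.
\]
Consequently,
\begin{equation}\label{eq:count}
  |f(Z)\cap T|\ge M\cdot\mathbf 1_{\mathcal S}-\Lambda'-s.
\end{equation}
Indeed, this is Lemma~\ref{lem:redirect} when $\mathcal S$ holds, and otherwise the right hand side is negative.

A fixed color belongs to $P_g$ with probability at most $1/n$. By Claim~\ref{clm:parts},
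\begin{equation}\label{eq:lost}
  \E[\Lambda']\le(q-1)\cdot\frac{2Bs}{n}.
\end{equation}

To estimate $M$, fix $g\ne0$. By Claim~\ref{clm:parts}, at least $14Bs-3Bs-3Bs=8Bs$ colors $c=(o,a,u)\in I_0$ satisfy both $c\in f(Q_0)$ and $(o,a+g,u)\in f(Q_g)$. Take such a color $c$, and suppose that $\mathcal A(o,a+g)$ holds. Since $g+g=0$, we have
\[
  \sigma_g(o,a+g,u)=(o,a,u)=c,
\]
so $c$ is counted by $M$. For fixed $c$, the events $\mathcal A(o,a+g)$ with different $g$ are disjoint. Therefore~\eqref{eq:safe} gives
\begin{equation}\label{eq:filled}
  \E[M\cdot\mathbf 1_{\mathcal S}]\ge(q-1)\cdot8Bs\cdot\frac3{4n}=(q-1)\cdot\frac{6Bs}{n}.
\end{equation}
Combining~\eqref{eq:count}, \eqref{eq:lost} and~\eqref{eq:filled} with $n=qB$ and $q\ge2$, we conclude that $\E[|f(Z)\cap T|]\ge4s(q-1)/q-s\ge s$.
\end{claimproof}

Builder ends by naming $T$ and a uniformly random vertex $z\in Z$. Since $|Z|=y=15Bs$, Claims~\ref{clm:isolated} and~\ref{clm:gain} show that
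\[
  \Pr[f(z)\in T]\ge\frac12\cdot\frac{s}{15Bs}=\frac1{30B}.\qedhere
\]
\end{proof}

The same two gadgets halve the number of colors in a trap at a small cost in probability.

\begin{lemma}\label{lem:halve}
Let $m$ be an integer with $s\le m\le d/2$. If there is a $(2m,p)$-trap, then there is an $(m,p')$-trap with
\[
  p'=p-32\sqrt{\frac sm}-\frac{4m}{k}.
\]
\end{lemma}

\begin{proof}
Fix disjoint sets $S_1,S_2$ of $m$ colors each, and let $S=S_1\cup S_2$. Put $x=\lceil\sqrt{sm}\,\rceil$, so that $s\le x\le m$.

Builder plays the given trap $x$ times on new vertices, obtaining $(z_1,T_1),\dots,(z_x,T_x)$. For each $i$, he then independently chooses a uniformly random permutation that maps $T_i$ onto $S$. Using these permutations, he attaches a clique $R$ to $\{z_1,\dots,z_x\}$. The set $A=\cP\setminus f(R)$ has $x+s-1\le2x$ elements, and it contains every color blocked at $R$ by some $z_i$. Each $z_i$ blocks a color of $S$ with probability at least $p$. Two given vertices $z_i,z_j$ block the same color of $S$ with probability at most $1/(2m)$. Hence
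\begin{equation}\label{eq:inS}
  \E[|A\cap S|]\ge px-\frac{x^2}{m}.
\end{equation}

Next, Builder attaches two cliques $W_0$ and $W_1$ to $R$, using identity permutations. Both have $x$ vertices and are colored from $A$. He chooses a uniformly random permutation $\tau$ of $\cP$ subject to $\tau(S_2)=S_1$. Let $\delta=|A\cap\tau(A)|$. The image of a given color under $\tau$ is uniform either on $S_1$ or on $\cP\setminus S_1$. Since $k-m\ge k/2\ge m$, we have
\begin{equation}\label{eq:tau}
  \E[\delta]\le\frac{4x^2}{m},\qquad\E[|\tau(A)\cap S_2|]\le\frac{4xm}{k}.
\end{equation}

Builder applies Lemma~\ref{lem:sort} to $W_0$ with the identity and $W_1$ with $\tau$, obtaining a clique $Q$ with parts $Q_0,Q_1$. Take $F_0=f(W_0)$ and $F_1=\tau(f(W_1))\setminus F_0$. These sets are disjoint and have total size at least $2x-\delta$. Thus both $|f(Q_0)\cap A|$ and $|f(Q_1)\cap\tau(A)|$ are at least $x-\delta-s$, and so
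\begin{equation}\label{eq:errors}
  |A\setminus f(Q_0)|\le\delta+2s,\quad|\tau(A)\setminus f(Q_1)|\le\delta+2s,\quad|f(Q_1)\setminus\tau(A)|\le\delta+s.
\end{equation}

Let $\sigma$ exchange $c$ and $\tau(c)$ for every $c\in S_2$, and fix all colors outside $S$. Builder attaches a clique $Z$ to $Q\setminus Q_0$, using $\sigma$ on $Q_1$ and the identity elsewhere. We apply Lemma~\ref{lem:redirect} with $T=S_1$.

Every color $c\in A\cap S$ with $c\in f(Q_0)$ and $\tau(c)\in f(Q_1)$ is counted by $M$, since either $c\in S_1$, or $c\in S_2$ and $c=\sigma(\tau(c))$. Also, $\Lambda=|f(Q_1)\cap S_2|$. By~\eqref{eq:errors},
\[
  M\ge|A\cap S|-2\delta-4s,\qquad\Lambda\le|\tau(A)\cap S_2|+\delta+s.
\]
Therefore
\[
  |f(Z)\cap S_1|\ge|A\cap S|-|\tau(A)\cap S_2|-3\delta-6s.
\]
Builder names $S_1$ and a uniformly random vertex $z\in Z$. Using~\eqref{eq:inS}, \eqref{eq:tau} and $\sqrt{sm}\le x\le2\sqrt{sm}$, we obtain
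\[
  \Pr[f(z)\in S_1]\ge p-\frac{13x}{m}-\frac{6s}{x}-\frac{4m}{k}\ge p'.\qedhere
\]
\end{proof}

\begin{again}{thm:sharp}
For all integers $d$ and $s$ with $2\le s\le d^{1/3}/512$,
\[
  \exp\left(-\frac{3d}{s}\right)\le\ec(d,d+s)\le\exp\left(-\frac{d}{2^{35}s}\right).
\]
\end{again}

\begin{proof}
For the lower bound, color the vertices in a $d$-degeneracy ordering. At each vertex, select $s$ unblocked colors, including the requested color if there is one and it is unblocked, and use one of them uniformly at random. Conditioned on the past, each earlier neighbor of $v\in\widehat V$ blocks $r(v)$ with probability at most $1/s$. Hence the request of $v$ is satisfied with probability at least
\[
  \frac1s\left(1-\frac1s\right)^d\ge\frac1s\,e^{-2d/s}\ge e^{-3d/s}.
\]
Some coloring satisfies at least the expected number of requests.

For the upper bound, let $q$ be the power of two with $512s\le q<1024s$. The hypothesis gives $d\ge2^{27}s^3\ge10^5s^2q$. Lemma~\ref{lem:trap} applies with $B=1$ and provides a $(t,\frac1{30})$-trap with $t\le k/q\le k/1024$.

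Let $m_0=2^{28}s$, and let $j\ge0$ be the least integer with $2^jm_0\ge t$. Either $j=0$ or $2^jm_0<2t$, and in both cases $2^jm_0\le d$. Adding arbitrary colors to the named set gives a $(2^jm_0,\frac1{30})$-trap. If $j\ge1$, apply Lemma~\ref{lem:halve} successively with $m=2^{j-1}m_0,\dots,2m_0,m_0$. The total loss in probability is at most
\[
  32\cdot2^{-14}\sum_{i\ge0}2^{-i/2}+\frac{8t}{k}\le\frac1{128}+\frac1{128}=\frac1{64}.
\]
As $\frac1{30}-\frac1{64}>\frac1{64}$, there is a $(2^{28}s,2^{-6})$-trap. The upper bound now follows from Lemma~\ref{lem:unfold}.
\end{proof}

\section{Satisfying $1/(d+1)$ of the requests needs larger lists}\label{sec:root}

Lemma~\ref{lem:trap} remains useful until $s$ reaches order $\sqrt d$, and this gives our second result.

\begin{again}{thm:root}
For all integers $d,s\ge1$,
\[
  \ec(d,d+s)\le\frac2{d+1}\exp\left(-\frac{d}{10^8s^2}\right).
\]
Moreover, for every $d\ge1$, some $d$-degenerate graph $G$ has $\chi_c^\bullet(G)>d+\sqrt d/20000$.
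\end{again}

\begin{proof}
If $d<2\cdot10^5s^2$, then the right hand side exceeds $\frac1{d+1}$ and the inequality is trivial. Otherwise, let $q$ be the largest power of two with $10^5s^2q\le d$. Then $q\ge2$ and $q>d/(2\cdot10^5s^2)$. Lemma~\ref{lem:trap} gives a $(t,p)$-trap with $p/t\ge q/(30k)$. Since $k\le2d$,
\[
  \frac{pd}{2t}\ge\frac{q}{120}\ge\frac{d}{10^8s^2},
\]
and the inequality follows from Lemma~\ref{lem:unfold}.

For every integer $s$ with $1\le s\le\sqrt d/20000$, we now have
\[
  \ec(d,d+s)\le\frac{2e^{-4}}{d+1}<\frac1{d+s}.
\]
Thus some $d$-degenerate graph $G_s$ has a $(d+s)$-fold cover that admits no random coloring with uniform marginals. Let $G$ be the disjoint union of these graphs and $K_{d+1}$. The clique rules out every $k\le d$ in the definition of $\chi_c^\bullet(G)$, and $G_s$ rules out $k=d+s$.
\end{proof}

\section{Ordinary lists with two spare colors}\label{sec:local}

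We now return to ordinary list coloring. Each vertex $v$ takes a color from its list $L(v)$, adjacent vertices take different colors, and $r(v)\in L(v)$ for $v\in\widehat V$.

\begin{again}{thm:local}
For every integer $d\ge0$,
\[
  \frac1{(d+1)(d^2+d+1)}\le\eloc(d)\le\frac{27}{(d+1)^3}.
\]
\end{again}

\begin{proof}
The lower bound is the argument of~\cite[Theorem~1]{Adak}, which we recall to confirm that it applies. Shorten every list to size at most $d+2$, keeping the requested color and the condition on list sizes, and order all colors uniformly at random. Call $v\in\widehat V$ \emph{good} if $r(v)$ is the first color of $L(u)$ for every earlier neighbor $u$ with $r(v)\in L(u)$. This requires $r(v)$ to precede at most $d(d+1)$ other colors, so some order makes at least $|\widehat V|/(d^2+d+1)$ vertices good. At least a $\frac1{d+1}$-fraction of the good vertices form an independent set $I$.

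Color along the degeneracy ordering. Each vertex outside $I$ has at least two available colors, and takes one that is not the first color of its list. Each vertex of $I$ then finds its requested color available, and takes it.

For the upper bound, let $m=\lfloor d/3\rfloor$, and let $T_0,\dots,T_m$ be disjoint sets of $m+1$ colors each. Create the following vertices, in this order.
\begin{enumerate}
\item For each $i$, a clique $X_i$ on $m$ vertices, all with the list $T_i$.
\item For each pair $\{i,j\}$ with $i\ne j$, a vertex $v_{ij}=v_{ji}$ with the list $T_i\cup T_j$, adjacent to all of $X_i\cup X_j$.
\item For each $i$ and each $c\in T_i$, a clique $Z_c$ on $m+1$ vertices, completely joined to $X_i$ and to the vertices $v_{ij}$ with $j\ne i$. Each vertex of $Z_c$ requests $c$, and its list consists of $c$ and $d+1$ new colors.
\end{enumerate}
The three kinds of vertices have at most $m-1$, $2m$ and $3m$ earlier neighbors, and their lists have sizes $m+1$, $2m+2$ and $d+2$. So this is an instance of the required form, with $(m+1)^3$ requests.

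In any coloring, $X_i$ uses every color of $T_i$ except one, say $h_i$. Hence $v_{ij}$ is colored $h_i$ or $h_j$. Suppose that a request in $Z_c$ is satisfied, where $c\in T_i$. Then $c=h_i$, and $v_{ij}$ is colored $h_j$ for every $j\ne i$. This cannot happen for two different indices $i$, and each clique $Z_c$ contains at most one satisfied request. Therefore at most one request is satisfied in the whole graph, and
\[
  \eloc(d)\le\frac1{(m+1)^3}\le\frac{27}{(d+1)^3}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adak}
R.~Adak, L.~S. Chandran, S.~Gupta, T.~Kaiser, S.~Kalyanasundaram, R.~Mathew, S.~G. Nanoti, S.~K. Sahoo, U.~Shankar and J.~M. Thomas.
List coloring degenerate graphs with requests.
arXiv:2611.34348, 2026.

\bibitem{BCK}
P.~Bradshaw, I.~Choi and A.~Kostochka.
Flexible DP 3-coloring of sparse multigraphs.
arXiv:2510.13043, 2025.

\bibitem{CC}
S.~Cambie and W.~Cames van Batenburg.
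Fractional list packing for layered graphs.
arXiv:2410.02695.

\bibitem{CCDK1}
S.~Cambie, W.~Cames van Batenburg, E.~Davies and R.~J. Kang.
Packing list-colorings.
\emph{Random Structures \& Algorithms}, 64, 2024. arXiv:2110.05230.

\bibitem{CCDK2}
S.~Cambie, W.~Cames van Batenburg, E.~Davies and R.~J. Kang.
List packing number of bounded degree graphs.
\emph{Combinatorics, Probability and Computing}, 33, 2024. arXiv:2303.01246.

\bibitem{CCZ}
S.~Cambie, W.~Cames van Batenburg and X.~Zhu.
List packing for graphs with small arboricity.
arXiv:2611.24832, 2026.

\bibitem{DNP}
Z.~Dvo\v{r}\'ak, S.~Norin and L.~Postle.
List coloring with requests.
\emph{Journal of Graph Theory}, 92, 2019. arXiv:1612.08698.

\bibitem{DP}
Z.~Dvo\v{r}\'ak and L.~Postle.
Correspondence coloring and its application to list-coloring planar graphs without cycles of lengths 4 to 8.
\emph{Journal of Combinatorial Theory, Series B}, 129:38--54, 2018.

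\bibitem{ERT}
P.~Erd\H{o}s, A.~L. Rubin and H.~Taylor.
Choosability in graphs.
\emph{Congressus Numerantium}, 26:125--157, 1980.

\bibitem{FLY}
S.~Fang, R.~Liu and G.~Yu.
Flexible DP-4-coloring of planar graphs without 4-cycles and intersecting triangles.
arXiv:2605.23647, 2026.

\bibitem{KMMP}
H.~Kaul, R.~Mathew, J.~A. Mudrock and M.~J. Pelsmajer.
Flexible list colorings: Maximizing the number of requests satisfied.
\emph{Journal of Graph Theory}, 106, 2024. arXiv:2211.09048.

\bibitem{Vizing}
V.~G. Vizing.
Coloring the vertices of a graph in prescribed colors (in Russian).
\emph{Diskret. Analiz}, 29:3--10, 1976.

\end{thebibliography}

\end{document}
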